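# Grassmannian Feedback Is Optimal for the K-user Constant MIMO Interference Channel

Claude

*Autonomous unpublished manuscript*

**Index Terms:** MIMO interference channel, interference alignment, limited feedback, Grassmann manifold, converse, sum-product phenomenon.

**Abstract.** The channel state information (CSI) feedback needed to reach the optimal degrees of freedom (DoF) of the $K$-user constant $M\times N$ MIMO interference channel is determined for $(M+N)^2<(K+1)MN$. We show that, to first order, $N((K-1)M-N)\log P$ bits per receiver are necessary and sufficient for the optimal sum DoF $KMN/(M+N)$. This is the scaling of the Grassmannian scheme that Rezaee and Guillaud introduced for linear alignment. The converse holds for all codes, all block lengths and all feedback protocols, including interactive and centralized ones. It follows from a rigidity theorem: a code that is nearly optimal on a generic channel can be nearly optimal for only $P^{o(1)}$ distinguishable row spaces of the interfering channels. The proof combines a Brascamp–Lieb type entropy inequality, entropic sumset inequalities and a discretized sum-product argument.

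## I. Introduction

Interference alignment (IA) gives every user of an interference channel (IC) a number of DoF that does not vanish as the network grows [2]. For constant MIMO channels with $M$ transmit and $N$ receive antennas, real IA achieves $MN/(M+N)$ DoF per user [3], [4]. These results assume that the transmitters know the channel exactly. In practice this knowledge comes from a feedback link of finite capacity, and one would like to know how many bits that link must carry.

Many sufficient conditions are available. Frequency-selective channels were treated in [5], [6]. For the constant MIMO IC, Rezaee and Guillaud [1] observed that each receiver need only report the row space of its interfering channels, which is a point on a Grassmann manifold. They showed that $N((K-1)M-N)\log P$ bits per receiver preserve the DoF of linear IA. Further savings for a prescribed number of linear streams were found in [7].

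To our knowledge, no matching lower bound valid for all codes is known for the constant channel. The aligned image sets bounds of Davoodi and Jafar [8], [9] assume a bounded joint density for the coefficients across channel uses, which excludes a channel that stays fixed. For a fixed channel the evidence even points the other way: uncertainty among any finite number of generic states costs no DoF in the single-antenna IC [10], [11]. Moreover, a quantizer may have cells of any shape, and a code may exploit their arithmetic structure over very long blocks.

In this paper we determine the optimal feedback scaling for $(M+N)^2<(K+1)MN$. This is the range in which real IA exceeds the counting bound $(M+N)/(K+1)$ on linear IA without symbol extensions [12]. It contains all square systems with $K\ge4$, and every pair $(M,N)$ once $K$ is large enough. Our contributions are as follows:

- We prove that the scaling of [1] is an information-theoretic limit. If the transmitters' information about a single receiver has a smaller pre-log, then DoF are lost, even if everything else is known exactly.
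- We show that the same scaling achieves the optimal DoF, and not only those of linear IA. No feedback of the direct channels is needed.
- We prove that a DoF-optimal code essentially determines the row spaces of the interfering channels. In particular, the robustness found in [10], [11] does not extend to uncertainty sets of positive dimension.

Section II gives the model and Section III states the results. Achievability is proved in Section IV and the converse in Section V. Section VI concludes, and the technical proofs are in the appendices.

*Notation:* Logarithms are in base 2. $\mathbb H$ denotes entropy, $h$ differential entropy and $\|\cdot\|$ the Frobenius norm. $\mathcal G_{a,b}$ is the Grassmann manifold of $b$-dimensional subspaces of $\mathbb C^a$, with the chordal distance. $[w]_r$ is obtained by rounding the real and imaginary parts of the entries of $w$ to multiples of $r$.

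## II. System Model

There are $K\ge3$ transmitters with $M$ antennas and $K$ receivers with $N$ antennas. The channel $H=(H_{ij})$ has i.i.d. $\mathcal{CN}(0,1)$ entries and remains constant. Put $\delta=P^{-1/2}$. After normalization, receiver $i$ observes over $n$ channel uses

$$y_i=H_{ii}x_i+q_i+\delta\nu_i,\qquad q_i=\sum_{j\ne i}H_{ij}x_j=A_ix .\tag{1}$$

Here $x_j\in\mathbb C^{M\times n}$, $x$ is the stack of the $x_j$, and $\nu_i$ is standard Gaussian noise. The $N\times KM$ matrix $A_i$ has a zero block in position $i$. Deleting this block gives $H_i=[H_{ij}]_{j\ne i}$.

An *input* consists of a block length $n$ and independent $x_1,\dots,x_K$ with $\mathbb E\|x_j\|^2\le n$. Its rates on the channel $H$ are $R_i(H)=\frac1nI(x_i;y_i)$, and $R_\Sigma=\sum_iR_i$. By Fano's inequality, these quantities bound the rates of any reliable code.

A *feedback scheme* specifies, for each $P$, a random variable $\Phi$ jointly distributed with $H$, and an input for each value of $\Phi$. The variable $\Phi$ is what the transmitters know, including any common randomness. The receivers know $H$ and $\Phi$. The *sum DoF* of the scheme is $\limsup_{P\to\infty}\mathbb E R_\Sigma/\log P$.

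We assume throughout that

$$(M+N)^2<(K+1)MN\qquad\text{or}\qquad(K,M,N)=(3,1,1).\tag{2}$$

This implies $(K-1)M>N$. Define

$$\beta=N((K-1)M-N),\qquad u=\frac N{M+N},\qquad D=KMu=\frac{KMN}{M+N}.\tag{3}$$

Let $F_i\in\mathcal G_{(K-1)M,N}$ be the row space of $H_i$. The $F_i$ are independent and uniform on this manifold, whose complex dimension is $\beta$. Fix a maximal $\delta$-separated subset of the manifold as a codebook. It has $\Theta(P^\beta)$ points. Let $\hat F_i$ be the codeword nearest to $F_i$.

## III. Optimal Feedback Scaling

### A. Main result

**Theorem 1.** *Assume (2).*

*(a) No feedback scheme has sum DoF larger than $D$.*

*(b) Sum DoF $D$ is achieved with $\Phi=(\hat F_1,\dots,\hat F_K)$, that is, with $\beta\log P+O(1)$ bits per receiver.*

*(c) For every $\gamma>0$ there is $\varepsilon>0$ such that every feedback scheme satisfying*

$$\min_iI(\Phi;\hat F_i)\le(\beta-\gamma)\log P$$

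*for all large $P$ has sum DoF at most $D-\varepsilon$.*

*Remark 1:* The main assertion is (c). Part (a) is the optimality of the decomposition bound, which was conjectured for most of this range in [12] and proved for many antenna ratios in [12], [13]. We prove it here because (c) depends on its case of equality.

### B. Feedback dimension analysis

**Corollary 1.** *The smallest feedback pre-log compatible with sum DoF $D$ is $\beta$ for each receiver, even if the receivers interact over many rounds. The smallest total pre-log is $K\beta$, even if a single encoder sees all of $H$.*

*Proof.* Suppose that receiver $i$ sends at most $B_i$ bits, and that every message depends only on its sender's channels, the earlier messages and common randomness. Let $\Omega$ consist of the common randomness and the channels of the other receivers. Since $\Omega$ is independent of $\hat F_i$, we have $I(\Phi;\hat F_i)\le I(\Phi;\hat F_i|\Omega)\le B_i$. For a central encoder sending $B$ bits, the independence of the $\hat F_i$ gives $\sum_iI(\Phi;\hat F_i)\le B$. Now apply Theorem 1. ∎

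### C. Channels served by a single code

Call a set $\mathcal K$ of channels *admissible* if it is compact and all $H_i$ have rank $N$ on it. Theorem 1(c) will be deduced from the following statement, which does not involve feedback.

**Theorem 2.** *Assume (2). For almost every $H^0$, every admissible $\mathcal K$ and every $\gamma>0$, there are $\varepsilon>0$ and $P_0$ with the following property. If $P\ge P_0$ and an input of any block length satisfies $R_\Sigma(H^0)\ge(D-\varepsilon)\log P$, then for each $i$ the set*

$$\{F_i(H):\ H\in\mathcal K,\ R_\Sigma(H)\ge(D-\varepsilon)\log P\}$$

*can be covered by $P^\gamma$ balls of radius $P^{-1/2}$.*

**Corollary 2.** *Let $\mathcal K$ be admissible and contain a channel $H^0$ as in Theorem 2. If some $F_i(\mathcal K)$ has positive lower box dimension, then the constant compound IC with uncertainty set $\mathcal K$ has sum DoF strictly below $D$.*

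*Proof.* Apply Fano's inequality and Theorem 2, with $\gamma$ less than half that dimension. ∎

*Remark 2:* A condition such as (2) is needed. For $K=3$ and $M=N=2$, the two sides of the inequality in (2) are equal. Fixed beamformers then keep $D=3$ DoF whenever each $F_i$ satisfies one equation, so the conclusion of Theorem 2 fails.

## IV. Quantized CSI Feedback

We prove Theorem 1(b). The construction uses the monomial alignment of [2], [3] in the coordinates of the quantized row spaces. Independent digits are superposed, in the spirit of [14].

Almost surely $H_i=C_i[I_N,\ T_i]$ with $C_i$ invertible. Let $t\in\mathbb C^S$, $S=K\beta$, list the entries of all the $T_i$. It has a density, so almost surely no nonzero integer polynomial vanishes at $t$. Fix such cross channels. Implied constants in this section may depend on them and on the parameters chosen below.

For large $P$, the codeword $\hat F_i$ is the row space of a matrix $[I_N,\ \hat T_i]$. The corresponding vector $\hat t$ satisfies $\|\hat t-t\|=O(\delta)$.

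Fix integers $\ell,Q\ge2$ and $0<\varepsilon<u$, and consider two sets of integer polynomials in $S$ variables:

- $\mathcal P$: degree less than $\ell$ in each variable, coefficients in $\{0,\dots,Q-1\}$;
- $\mathcal P'$: degree at most $\ell$ in each variable, coefficients of modulus at most $KMQ$.

Then $\log|\mathcal P|/\log|\mathcal P'|\to1$ as $\ell,Q\to\infty$. Put

$$J=\Big\lfloor\frac{(u-\varepsilon)\log P}{\log|\mathcal P'|}\Big\rfloor,\qquad \Gamma=|\mathcal P'|^J\le P^{u-\varepsilon}.$$

For weights $g_1,\dots,g_J$ in the unit disc and $f\in\mathcal P'^J$, write $\langle f\rangle=\sum_lg_lf_l(\hat t)$.

**Lemma 1.** *The weights can be chosen, as a function of $\hat t$, so that for every $r>0$ at most $\lambda\Gamma r^2$ nonzero tuples $f\in\mathcal P'^J$ satisfy $|\langle f\rangle|\le r$, where $1\le\lambda=O(\log P)$.*

*Proof.* For large $P$, all nonzero polynomials in $\mathcal P'$ have modulus at least some $c>0$ at $\hat t$. If the weights are independent and uniform on the disc, a nonzero tuple satisfies $|\langle f\rangle|\le r$ with probability at most $r^2/c^2$. Markov's inequality and a union bound give weights for which the claim holds at the $O(\log P)$ radii $2^{-m}$, $0\le m\le\lceil\log\Gamma\rceil$. At the smallest of these radii the bound is below one, and for $r\ge1$ it is trivial. Replacing $\lambda$ by $4\lambda$ covers all $r$. ∎

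Take $n=1$. Each antenna draws $f$ uniformly from $\mathcal P^J$ and sends $\langle f\rangle/\kappa$, where $\kappa=O(\log P)$ enforces the power constraint. By Lemma 1, distinct tuples give distinct symbols.

Let $s_j=\kappa x_j$, and let $s_{-i}$ be the stack of the $s_j$ with $j\ne i$. Receiver $i$ forms

$$\kappa C_i^{-1}y_i=\Theta s_i+[I_N,\ \hat T_i]s_{-i}+e,\qquad\Theta=C_i^{-1}H_{ii}.$$

The term $e$ contains the noise and the quantization error. With $\delta'=\delta(\log P)^2$, we have $\|e\|<\delta'/2$ with probability tending to one.

Let $\Lambda=\{\langle f\rangle:f\in\mathcal P'^J\}$. Two hypotheses with different $s_i$ give noiseless outputs that differ by $\Theta v+v'$, where $v\in\Lambda^M\setminus\{0\}$ and $v'\in\Lambda^N$. Lemma 1 gives $\|v\|\ge r_0=(\lambda\Gamma)^{-1/2}\ge\delta'$. It also shows that, for $r\ge r_0$, at most $(2\lambda\Gamma r^2)^N$ vectors $v'$ have norm at most $r$.

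The matrix $H_{ii}$ is independent of the cross channels, so $\Theta v$ is Gaussian with covariance comparable to $\|v\|^2I_N$. For fixed $v$, summing over shells of width $\|v\|$ gives

$$\Pr\{\exists v':\|\Theta v+v'\|\le\delta'\}\le c\,\frac{\delta'^{2N}}{\|v\|^{2N}}\sum_{v'}e^{-\|v'\|^2/(c\|v\|^2)}=O\big((\lambda\Gamma\delta'^2)^N\big).$$

There are at most $\Gamma^M$ vectors $v$, and $(M+N)u=N$. The union bound is therefore at most $P^{-\varepsilon(M+N)+o(1)}$. Hence $s_i$ is recovered with error probability tending to zero. Fano's inequality and Fatou's lemma give

$$\liminf_{P\to\infty}\frac{\mathbb ER_\Sigma}{\log P}\ge KM(u-\varepsilon)\frac{\log|\mathcal P|}{\log|\mathcal P'|}.$$

Letting $\ell$, $Q$ and $1/\varepsilon$ grow slowly with $P$ proves Theorem 1(b). ∎

## V. DoF Loss under Insufficient Feedback

We first show that an optimal input is approximately closed under addition. The scalars that it absorbs then form a ring, and every channel on which the input is optimal is described by finitely many elements of this ring. A sum-product argument shows that the ring has dimension zero.

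### A. Entropy at finite resolution

We consider sequences of inputs, indexed by $k$, with $P_k\to\infty$ and arbitrary block lengths $n_k$. In Sections V-A to V-C and in the appendices, limits are taken along a fixed free ultrafilter and the index is dropped. Properties of sequences, such as boundedness, need only hold on a set of indices in the ultrafilter. "Constant" means independent of $k$.

A *signal* is a sequence of random $p\times n$ matrices $w$, with $p$ constant and $\mathbb E\|w\|^2=O(n)$. For $0\le s\le1$ define

$$\rho_s(w)=\lim\frac{\mathbb H([w]_{\delta^s})}{n\log P},\qquad\rho_s(w|v)=\rho_s(w,v)-\rho_s(v),\qquad\rho=\rho_1 .$$

An integer variable with second moment $O(\lambda^2)$, $\lambda\ge1$, has entropy at most $\log\lambda+O(1)$. Applying this to the coordinates of $([w]_r-[f(\Omega)]_r)/r$ shows that, for any random variable $\Omega$ and any function $f$,

$$\mathbb E\|w-f(\Omega)\|^2=O(n\lambda^2r^2)\ \Longrightarrow\ \mathbb H([w]_r|\Omega)\le2pn\log\lambda+O(n).\tag{4}$$

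We use the following consequences of (4) freely.

- If $T$ is bounded and $\mathbb E\|e\|^2=O(n\delta^{2s})$, then $\rho_s(Tw+e|w)=0$. Thus Shannon's inequalities apply to $\rho_s$ with bounded linear maps treated as exact functions.
- $\rho_0(w)=0$, and $0\le\rho_{s'}(w)-\rho_s(w)\le p(s'-s)$ for $s\le s'$.
- The grid size $\delta^s$ may be replaced by any $\delta^{s+o(1)}$. In particular, if $z$ is a bounded scalar with $|z|=\delta^{b+o(1)}$ and $b\le s$, then $\rho_s(zw)=\rho_{s-b}(w)$.

If $\nu$ has i.i.d. Gaussian columns with a constant nonsingular covariance, then

$$I(w;w+\delta\nu)=\mathbb H([w]_\delta)+O(n),\tag{5}$$

uniformly over the law of $w$. Indeed, $I(w;w+\delta\nu\,|\,[w]_\delta)=O(n)$ by the Gaussian capacity bound, and $\mathbb H([w]_\delta\,|\,w+\delta\nu)=O(n)$ by (4). Hence, for any bounded sequence of channels,

$$\lim\frac{R_i}{\log P}=\rho(H_{ii}x_i+q_i)-\rho(q_i)\le\min\{\rho(x_i),\ N-\rho(q_i)\}.\tag{6}$$

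### B. Structure of DoF-optimal inputs

A *product subspace* of $\mathbb C^{KM}$ has the form $W=W_1\times\dots\times W_K$ with $W_j\subset\mathbb C^M$. The next property is stability in the sense of King [15].

**Lemma 2.** *For almost every $H$, every product subspace $W$ other than $0$ and $\mathbb C^{KM}$ satisfies*

$$N\dim W<M\sum_i\dim A_iW.\tag{7}$$

*Proof.* See Appendix A.

From now on, $H_{ij}$, $A_i$ and $q_i$ refer to a constant channel $H^0$. We assume that it satisfies (7) and that every submatrix of each $H_i$ has maximal rank. For a signal $x$ with independent blocks $x_j$, put

$$\bar u(x)=\frac{\rho(x)}{KM},\qquad\Delta(x)=M\sum_i\rho(A_ix)-N\rho(x).$$

**Lemma 3.** *For every constant matrix $L$,*

$$\rho(Lx)\ge\big(\bar u(x)-\Delta(x)\big)\operatorname{rank}L .\tag{8}$$

*In particular $\Delta(x)\ge0$. Both statements remain true when all entropies are conditioned on a signal $v=(v_1,\dots,v_K)$ for which the pairs $(x_j,v_j)$ are independent.*

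*Proof.* See Appendix B.

Weighting the two bounds in (6) by $N$ and $M$ and summing over $i$ gives

$$(M+N)\lim\frac{R_\Sigma(H^0)}{\log P}\le KMN-\Delta(x)\le KMN .\tag{9}$$

Call the sequence of inputs *optimal* if $R_\Sigma(H^0)/\log P\to D$.

We say that $w$ *absorbs* $v$ at level $s$ if $\rho_s(w+v)=\rho_s(w)$ when $w$ and $v$ are taken independent. A signal $w$ is *closed* if it absorbs $-w$ at level 1.

**Lemma 4.** *If the inputs are optimal, then $x$ is closed, and for all $i$*

$$\rho(x_i)=Mu,\qquad\rho(q_i)=Nu,\qquad\rho(H_{ii}x_i+q_i)=N .\tag{10}$$

*Proof.* See Appendix C.

For closed signals $v$ and $w$, let $\mathcal M_s(v,w)$ be the set of bounded sequences of matrices $T$ such that $w$ absorbs $Tv$ at level $s$. The following rules adapt the entropic sumset calculus [16] to finite resolution. Sumset inequalities were used for the IC with perfect CSI in [14], [17].

**Lemma 5.** *For closed signals $v,w,t$ the following hold.*

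1. *$\mathcal M_s(v,w)$ is an additive group. It contains every $T=O(\delta^s)$, and it contains $\mathcal M_{s'}(v,w)$ for $s'\ge s$.*
2. *$I\in\mathcal M_s(w,w)$. If $T\in\mathcal M_s(v,w)$ and $T'\in\mathcal M_s(w,t)$, then $T'T\in\mathcal M_s(v,t)$.*
3. *If $T$ is bounded, then $Tv$ is closed and $T\in\mathcal M_s(v,Tv)$.*
4. *If $T\in\mathcal M_s(v,w)$ has a bounded inverse, then $\rho_s(v)\le\rho_s(w)$. If equality holds, then $T^{-1}\in\mathcal M_s(w,v)$.*
5. *A stack of independent closed signals is closed. A matrix between two such stacks belongs to $\mathcal M_s$ if and only if all its blocks do.*

*Proof.* See Appendix D.

Suppose that the inputs are optimal. Let $\bar q$ be a stack of independent copies of $q_1,\dots,q_K$, independent of $x$. The signal $w=(x,\bar q)$ is closed and has $p=K(M+N)$ rows. Define

$$\varphi(s)=\rho_s(w)/p,\qquad\mathcal T_s=\{z:\ zI_p\in\mathcal M_s(w,w)\}.$$

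By Lemma 5, $\mathcal T_s$ is a ring of bounded scalar sequences, and it contains $1/2$.

**Lemma 6.** *For almost every $H^0$ and all optimal inputs, the following hold.*

1. *$\mathcal M_1(w,w)$ contains a basis $E_1,\dots,E_{p^2}$ of $\mathbb C^{p\times p}$ made of constant matrices.*
2. *The coordinates in this basis of any $T\in\mathcal M_1(w,w)$ belong to $\mathcal T_1$.*
3. *$\mathcal T_1$ contains a non-real constant $\tau$.*
4. *$\varphi(1)=u$ and $\varphi(s)\ge us$. If $\mathcal T_s$ contains all complex constants, then $\varphi(s)=s$.*

*Proof.* See Appendix E.

For a sequence $Z$ of nonempty subsets of $\mathbb C$, write $Z\subset\mathcal T_s$ if every choice of one point from each set gives an element of $\mathcal T_s$. Let $\mathcal N(Z,r)$ be the number of discs of radius $r$ needed to cover $Z$, and put

$$\dim_sZ=\lim\frac{\log\mathcal N(Z,\delta^s)}{\log(1/\delta)}.$$

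**Lemma 7.** *In the setting of Lemma 6, every $Z\subset\mathcal T_1$ has $\dim_1Z=0$.*

*Proof.* See Appendix F.

### C. Proof of Theorem 2

Let $H^0$ be as in Lemma 6, and suppose that the theorem fails for some $\mathcal K$ and $\gamma$. Then there are optimal inputs, an index $i$ and sets $\mathcal E_k\subset\mathcal K$ with two properties. First, $R_\Sigma\ge(D-o(1))\log P$ uniformly on $\mathcal E_k$. Second, $F_i(\mathcal E_k)$ cannot be covered by $P^\gamma$ balls of radius $\delta$.

The set $\mathcal K$ is covered by $(\log P)^{O(1)}$ balls of radius $1/\log P$. Replacing $\gamma$ by $\gamma/2$, we may assume that $\mathcal E_k$ lies in one of these balls. All sequences $H'$ chosen from the sets $\mathcal E_k$ then have the same limit $H^\infty\in\mathcal K$.

By Lemmas 5 and 6, the constant matrices in $\mathcal M_1(q_i,x)$ form an additive group that spans $\mathbb C^{KM\times N}$. Since $A_i^\infty$ has rank $N$, the polynomial $G\mapsto\det(A_i^\infty G)$ is nonzero. We can therefore fix a constant $G\in\mathcal M_1(q_i,x)$ for which $A_i^\infty G$ is invertible.

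Let $H'$ be any sequence chosen from the $\mathcal E_k$. By (6) and (10), each user has at most $Mu$ DoF on $H'$. These add up to $D=KMu$, so each equals $Mu$. Applying (6) again, the closed signal $v=A_i'x$ satisfies

$$\rho(v)\le N-Mu=Nu=\rho(q_i).$$

The matrix $A_i'G$ belongs to $\mathcal M_1(q_i,v)$ and has a bounded inverse. By Lemma 5(4), this inverse belongs to $\mathcal M_1(v,q_i)$. Hence

$$T(H')=(A_i'G)^{-1}A_i'\in\mathcal M_1(x,q_i).$$

Pad $T(H')$ with zeros to obtain an element of $\mathcal M_1(w,w)$. By Lemma 6(2), the values taken on $\mathcal E_k$ by any one of its $p^2$ coordinates form a set $Z\subset\mathcal T_1$. By Lemma 7, each of these sets is covered by $P^{o(1)}$ discs of radius $\delta$.

The row space of $T(H')$ is $F_i(H')$, with a zero block inserted. Since $T(H')G=I_N$, the singular values of $T(H')$ are bounded below, so its row space is a Lipschitz function of its entries. Thus $F_i(\mathcal E_k)$ is covered by $P^{o(1)}$ balls of radius $\delta$. This is a contradiction. ∎

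### D. Proof of Theorem 1(a) and (c)

By (9), for almost every $H$ the supremum of $R_\Sigma(H)/\log P$ over all inputs has limit superior at most $D$. Also $R_\Sigma\le KN\log(1+P\|H\|^2)$. Dominated convergence gives, along any sequence of schemes with $P\to\infty$,

$$\mathbb E\,(R_\Sigma/\log P-D)^+\to0 .$$

This proves (a).

Suppose that (c) fails for some $\gamma$. Then there are an index $i$ and a sequence of schemes, with $P_k\to\infty$, such that $I(\Phi;\hat F_i)\le(\beta-\gamma)\log P$ and $\mathbb ER_\Sigma/\log P\to D$. By the last display, $R_\Sigma/\log P\to D$ in probability.

Choose an admissible $\mathcal K$ with $\beta\Pr\{H\notin\mathcal K\}<\gamma/4$. For $\varepsilon_k\to0$ slowly enough, the event

$$\mathcal O=\{H\in\mathcal K,\ R_\Sigma\ge(D-\varepsilon_k)\log P\}$$

has probability tending to $\Pr\{H\in\mathcal K\}$. Let $m(\Phi)$ be the number of codewords $F$ with $\Pr\{\mathcal O,\ \hat F_i=F\mid\Phi\}>0$.

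A ball of radius $\delta$ meets at most $c$ quantization cells, where $c$ depends only on $K,M,N$. Apply Theorem 2 with exponent $\gamma/2$, taking for $H^0$ the realized channel. For almost every realization and all sufficiently large $k$, the event $\mathcal O$ implies $m(\Phi)\le cP^{\gamma/2}$. By dominated convergence, the event $\mathcal O\cap\{m(\Phi)\le cP^{\gamma/2}\}$ also has probability tending to $\Pr\{H\in\mathcal K\}$. Conditioning on its indicator gives

$$\mathbb H(\hat F_i|\Phi)\le\big(\tfrac\gamma2+\tfrac\gamma4+o(1)\big)\log P .$$

Every cell has probability $O(P^{-\beta})$, so $\mathbb H(\hat F_i)\ge\beta\log P-O(1)$. Hence $I(\Phi;\hat F_i)\ge(\beta-\frac34\gamma-o(1))\log P$, a contradiction. ∎

## VI. Conclusion

Under condition (2), the optimal DoF of the constant MIMO IC require exactly the feedback scaling obtained by quantizing the row space of the interfering channels at each receiver. No choice of code, block length or feedback protocol lowers this scaling.

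Below the threshold, running the scheme of Section IV at power $P^\alpha$, $0<\alpha<1$, gives sum DoF $\alpha D$ with pre-log $\alpha\beta$. Theorem 1(c) shows that some loss is unavoidable there, but our proof does not give its size. The exact tradeoff below the threshold, and the antenna configurations outside (2), are not settled here.

## Appendix A: Proof of Lemma 2

For $(K,M,N)=(3,1,1)$, one active transmitter interferes at two receivers, and two active transmitters interfere at three. This is (7). Assume now that $M^2+N^2<(K-1)MN$, which is the inequality in (2).

We use a dimension count of the kind employed for IA feasibility in [18]. Fix integers $a_j$ and $b_i$. Consider the tuples formed by a channel and subspaces $W_j\subset\mathbb C^M$, $W_i'\subset\mathbb C^N$ of these dimensions, with $H_{ij}W_j\subset W_i'$ for $i\ne j$. They form a complex manifold whose dimension is that of the channel space plus

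$$\chi=\sum_ja_j(M-a_j)+\sum_ib_i(N-b_i)-\sum_{i\ne j}a_j(N-b_i).$$

If $\chi<0$, the channels admitting such subspaces form a null set.

Put $\xi_j=a_j/M$ and $\omega_j=b_j/N$. Take means $\bar\xi,\bar\omega$, variances and covariance over a uniformly chosen index. Then

$$\begin{aligned}\chi/K={}&M^2\bar\xi(1-\bar\xi)+N^2\bar\omega(1-\bar\omega)-(K-1)MN\,\bar\xi(1-\bar\omega)\\&-\big[M^2\operatorname{Var}\xi+N^2\operatorname{Var}\omega+MN\operatorname{Cov}(\xi,\omega)\big].\end{aligned}$$

The bracket is nonnegative by the Cauchy–Schwarz inequality. A violation of (7), with $W_i'=A_iW$, means that $\bar\xi\ge\bar\omega$ and $0<\bar\xi<1$. In that case

$$\chi/K\le\bar\xi(1-\bar\omega)\big(M^2+N^2-(K-1)MN\big)<0 .$$

There are only finitely many choices of dimensions. ∎

## Appendix B: Proof of Lemma 3

We use the following result of Anantharam, Jog and Nair [19, Theorems 3 and 4]. A related passage from subspace geometry to entropy inequalities appears in [20] for distributed computation.

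*Let $X$ be a real random vector with independent blocks $X_j$ of finite differential entropy and finite second moment. Let $L_l$ be surjective linear maps and let $a,c_l>0$. Suppose that $a\dim W\le\sum_lc_l\dim L_lW$ for all product subspaces $W$, with equality for the whole space. Then $a\sum_jh(X_j)\le\sum_lc_lh(L_lX)+C$, where $C$ does not depend on the law of $X$.*

We may assume that $L$ is surjective, of rank $r\ge1$. Take $a=N+1/(KM)$, the maps $A_i$ with weight $M$, and the map $L$ with weight $1/r$. On the whole space, both sides of the dimension condition equal $KMN+1$. For any other nonzero complex product subspace, (7) and integrality give

$$a\dim W\le N\dim W+1\le M\sum_i\dim A_iW .$$

The condition extends to a real product subspace $W$. To see this, put $W_+=W+\sqrt{-1}\,W$ and $W_-=W\cap\sqrt{-1}\,W$, which are complex product subspaces. In real dimensions, $2\dim W=\dim W_++\dim W_-$, while $2\dim TW\ge\dim TW_++\dim TW_-$ for every complex linear map $T$.

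Let $\tilde x=x+\delta\nu$, with $\nu$ standard Gaussian. Given the earlier columns of $\tilde x$, the $K$ blocks of the next column are independent. Apply the inequality to each column conditionally and sum over the columns. Since conditioning reduces entropy,

$$a\,h(\tilde x)\le M\sum_ih(A_i\tilde x)+\tfrac1rh(L\tilde x)+Cn .$$

By (5), $h(T\tilde x)=\mathbb H([Tx]_\delta)+2n\operatorname{rank}(T)\log\delta+O(n)$ for each surjective constant $T$. The terms in $\log\delta$ cancel, and we obtain

$$a\,\mathbb H([x]_\delta)\le M\sum_i\mathbb H([A_ix]_\delta)+\tfrac1r\mathbb H([Lx]_\delta)+O(n).$$

Dividing by $n\log P$ gives (8). The choice $L=I$ gives $\Delta(x)\ge0$.

The error term is uniform over all laws with independent blocks and finite second moments. We may therefore apply the inequality to the law of $x$ given $[v]_\delta$ and average. This gives the conditional version. ∎

## Appendix C: Proof of Lemma 4

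Equality in (9) forces $\Delta(x)=0$ and equality in both bounds of (6). Thus $\rho(H_{ii}x_i+q_i)=N$, $\rho(q_i)=N-\rho(x_i)$ and $\rho(x)=D$, so that $\bar u(x)=u$. By (8), $\rho(x_i)\ge Mu$ for every $i$. These values add up to $KMu$, which proves (10).

To show that $x$ is closed, we split two copies of $x$ into a difference and a fiber, as in [21]. Let $x'$ be an independent copy of $x$. Put $v=x-x'$, $u_+=\bar u(v)$ and $u_-=\bar u(x|v)$. The chain rule gives

$$2\rho(x)=\rho(v)+\rho(x|v),\qquad2\rho(A_ix)\ge\rho(A_iv)+\rho(A_ix|v).$$

Hence $u_++u_-=2u$ and $\Delta(v)+\Delta(x|v)\le2\Delta(x)=0$. Both terms on the left are nonnegative, so both vanish. For every constant $L$, Lemma 3 now yields

$$\rho(Lx)\ge u\operatorname{rank}L,\qquad\rho(Lv)\ge u_+\operatorname{rank}L,\qquad\rho(Lx|v)\ge u_-\operatorname{rank}L .$$

Write $q=q_1=H_{12}x_2+g$, where $g=\sum_{j\ge3}H_{1j}x_j$, and put $q'=H_{12}x_2'+g$. Let $a$ be the rank of $H_{12}$ and $b$ the rank of $[H_{13},\dots,H_{1K}]$. Then

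$$a+b=\min\{M,N\}+\min\{(K-2)M,N\}>N .$$

Let $U_1$ and $U_2$ be matrices whose kernels are the column spaces of $H_{12}$ and of $[H_{13},\dots,H_{1K}]$, respectively. Since $U_1q=U_1q'$,

$$\rho(q,q')\le\rho(q)+\rho(q')-\rho(U_1q)\le(N+a)u .$$

On the other hand, $q-q'=H_{12}v_2$, and $U_2q$ is a linear function of $x_2$ of rank $N-b$. Therefore

$$\begin{aligned}\rho(q,q')&\ge\rho(H_{12}v_2)+\rho(q|v_2)\\&\ge\rho(H_{12}v_2)+\rho(U_2q|v)+\rho(q|x_2,v_2)\\&\ge au_++(N-b)u_-+bu ,\end{aligned}$$

where we used $\rho(q|x_2,v_2)=\rho(g)$. Substituting $u_-=2u-u_+$ gives $(a+b-N)(u_+-u)\le0$. Thus $\rho(x-x')\le\rho(x)$. The reverse inequality follows by conditioning on $x'$. ∎

## Appendix D: Proof of Lemma 5

For independent signals put

$$\alpha_s(v;w)=\rho_s(w+v)-\rho_s(w)=\lim\frac{I([v]_{\delta^s};[w+v]_{\delta^s})}{n\log P}\ge0 .$$

For bounded $T$, $s\le s'$ and independent $v,w,t$, data processing and (4) give

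$$\alpha_s(Tv;Tw)\le\alpha_{s'}(v;w),\qquad\alpha_s(v;w+t)\le\alpha_s(v;w).\tag{11}$$

Absorption is therefore preserved by bounded maps and by lowering the level. It is also transitive, because

$$\rho_s(t+v)\le\rho_s(t+w+v)\le\rho_s(t)+\alpha_s(w;t)+\alpha_s(v;w).$$

Let $w$ be closed. If $w$ absorbs $v$, then $-w$ absorbs $-v$, so $w$ absorbs $-v$ by transitivity. In particular $w$ absorbs $w$. Items 2 and 3 follow.

For item 1, only closure under addition remains to be shown. Let $v$ and $v'$ be jointly distributed, each absorbed by $w$. Let $w,w_1,w_2$ be i.i.d. and independent of $(v,v')$. The three components of

$$U=(w-w_1-w_2,\ w_1+v,\ w_2+v')$$

add up to $w+v+v'$. By (11), each component has entropy $\rho_s(w)$. Also $\rho_s(U|v,v')=3\rho_s(w)$. Data processing gives

$$\alpha_s(v+v';w)\le\rho_s(U)-\rho_s(U|v,v')\le0 .$$

Item 4 follows from $\rho_s(v)\le\rho_s(v+T^{-1}w)=\rho_s(Tv+w)=\rho_s(w)$.

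Finally, $\rho_s$ is additive over independent blocks. A stack of independent closed signals is therefore closed, and the inclusions of its blocks belong to $\mathcal M_s$. The projections belong to $\mathcal M_s$ by item 3. Items 1 and 2 then give item 5. ∎

## Appendix E: Proof of Lemma 6

We use the following known result; see [22, Theorem 1.4].

*Let $\mathcal B$ be a linear space of square complex matrices with $\dim\mathcal BU\ge\dim U$ for every subspace $U$. Then, for some $r$, the space $\mathbb C^{r\times r}\otimes\mathcal B$ contains an invertible matrix.*

Inverting such a matrix turns a stable representation into an irreducible one. This idea comes from the theory of quiver representations [23].

*Item 1.* For $i\ne j$, let $\tilde H_{ij}$ be the $KN\times KM$ matrix whose only nonzero block is $H_{ij}$, in position $(i,j)$. By Lemma 5, $\tilde H_{ij}\in\mathcal M_1(x,\bar q)$. Let $\mathcal B$ be spanned by the square matrices $C\otimes\tilde H_{ij}$, with $C\in\mathbb C^{M\times N}$.

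Given $U\subset(\mathbb C^{KM})^N$, let $W$ be the smallest product subspace with $U\subset W^N$. Then $\mathcal BU=(A_1W\times\dots\times A_KW)^M$. By (7), its dimension is at least $N\dim W\ge\dim U$. Hence there is an invertible matrix

$$\Psi=\sum_{i\ne j}C_{ij}\otimes\tilde H_{ij},\qquad C_{ij}\in\mathbb C^{Mr\times Nr}.$$

Its determinant is a nonzero polynomial in the entries of the $C_{ij}$, so these entries can be chosen to be integers.

By Lemma 5, $\Psi$ belongs to $\mathcal M_1$ as a map from a stack of $Nr$ independent copies of $x$ to a stack of $Mr$ independent copies of $\bar q$. By (10), both stacks have entropy $KMNru$. So $\Psi^{-1}$ belongs to $\mathcal M_1$ as well, and its blocks lie in $\mathcal M_1(\bar q,x)$.

The ring $\mathcal M_1(w,w)$ therefore contains the following constant matrices, which we call generators: the $2K$ block projections, the $\tilde H_{ij}$ and the blocks of $\Psi^{-1}$, all padded with zeros.

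A subspace invariant under the generators has the form $W\times W'$. Here $W$ is a product subspace and $W'\supset A_1W\times\dots\times A_KW$. The matrix $\Psi$ maps $W^{Nr}$ into $W'^{Mr}$, and $\Psi^{-1}$ maps it back. Thus

$$N\dim W=M\dim W'\ge M\sum_i\dim A_iW .$$

By (7), the invariant subspace is $0$ or $\mathbb C^p$. Burnside's theorem states that an irreducible algebra of complex matrices is the full matrix algebra. The products of generators therefore span $\mathbb C^{p\times p}$.

*Item 2.* Let $\mathbf E$ be the square block matrix whose $(m,l)$ block is $E_lE_m$. We claim that it is invertible. Suppose that $\sum_lE_lE_m\xi_l=0$ for all $m$, with $\xi_l\in\mathbb C^p$. By linearity, $E_m$ may be replaced by any rank-one matrix $af^{\mathsf T}$. This gives $\sum_l(f^{\mathsf T}\xi_l)E_l=0$ for all $f$, so all $\xi_l$ vanish.

By Lemma 5, the blocks of $\mathbf E^{-1}$ lie in $\mathcal M_1(w,w)$. If $T=\sum_lz_lE_l$, then the block column $(z_lI_p)_l$ equals $\mathbf E^{-1}(TE_m)_m$. Hence $z_l\in\mathcal T_1$.

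*Item 3.* For $T\in\mathcal M_1(w,w)$, the number $p\operatorname{tr}T$ is the trace of left multiplication by $T$ on $\mathbb C^{p\times p}$. It is the sum over $l$ of the $l$-th coordinate of $TE_l$, so it belongs to $\mathcal T_1$. It suffices to find a product of generators with non-real trace.

Fix integer matrices $C_{ij}$ for which $\det\Psi$ is not identically zero as a function of $H$. The generators are rational functions of $H$, and they act irreducibly for almost every $H$. Suppose that the traces of all their products were constant in $H$. Irreducible representations with the same character are equivalent, so the tuples of generators would be simultaneously conjugate for almost all $H$.

The conjugating matrices commute with the block projections, so they are block diagonal. Almost all tuples of cross channels would then lie in one orbit of the action $H_{ij}\mapsto G_iH_{ij}G_j'^{-1}$. By (2), this orbit has dimension at most

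$$K(M^2+N^2)-1<K(K-1)MN,$$

so it is a null set. This is a contradiction.

Some trace is therefore a nonconstant rational function of $H$, and such a function is non-real almost everywhere. There are countably many choices of the $C_{ij}$, and we discard the union of their exceptional sets.

*Item 4.* The identity $\varphi(1)=u$ follows from (10). Since $\rho_s(H_{ii}x_i+q_i)$ vanishes at $s=0$, equals $N$ at $s=1$ and is $N$-Lipschitz, it equals $Ns$. Thus $Ns\le\rho_s(x_i)+\rho_s(q_i)$. Summing over $i$ gives $\varphi(s)\ge us$.

Both $\Psi$ and $\Psi^{-1}$ belong to $\mathcal M_s$. By Lemma 5(4), $N\rho_s(x)=M\rho_s(\bar q)$, so $\varphi(s)=\rho_s(\bar q)/(KN)$.

If $\mathcal T_s$ contains all constants, then item 1 shows that $\mathcal M_s(w,w)$ contains all constant matrices. In particular $q_i$ absorbs $H_{ii}x_i$ at level $s$. Hence $\rho_s(q_i)=Ns$ for all $i$, and $\varphi(s)=s$. ∎

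## Appendix F: Proof of Lemma 7

The statement is an analogue of Bourgain's discretized ring theorem [24]. Steps 3 and 4 adapt the gap-or-dense alternative of Guth, Katz and Zahl [25], which goes back to Garaev's work over finite fields.

Call $s\in(0,1]$ *balanced* if $\varphi(s)=us$. The level $s=1$ is balanced.

**Step 1: division.** *Let $s$ be balanced and let $z,z'\in\mathcal T_s$. Suppose that $z'/z$ is bounded and that $|z|=\delta^{b+o(1)}$ with $0\le b<s$. Then $s-b$ is balanced and $z'/z\in\mathcal T_{s-b}$.*

Let $w,w',w''$ be i.i.d. and put $v=zw'+z'w''$. By (11), $w$ absorbs $v$ at level $s$.

We have $\mathbb E\|v\|^2=O(n|z|^2)$. By (4), the variable $\Omega=[w]_{|z|}$ therefore has conditional entropy $O(n)$ given $[w+v]_{\delta^s}$. It follows that

$$\mathbb H([w+v]_{\delta^s})\ge\mathbb H(\Omega)+\mathbb H([w+v]_{\delta^s}|w)-O(n)\ge\mathbb H(\Omega)+\mathbb H([v]_{\delta^s})-O(n).$$

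Using Lemma 6(4), we obtain

$$pus=\rho_s(w+v)\ge\rho_b(w)+\rho_{s-b}\big(w'+\tfrac{z'}zw''\big)\ge\rho_b(w)+\rho_{s-b}(w)\ge pus .$$

All the inequalities are equalities, which proves both assertions.

**Step 2: non-concentration.** Define

$$\sigma=\sup\{\dim_s(Z)/s:\ s\text{ balanced},\ Z\subset\mathcal T_s\}\le2 .$$

We must show that $\sigma=0$. Suppose that $\sigma>0$. Fix $0<\eta<(1-u)/2$ and put $\zeta=\sigma\eta/3$. Choose a balanced $s$ and a set $Z\subset\mathcal T_s$ with $\dim_sZ\ge(\sigma-\zeta)s$. We claim that

$$\dim_aZ\ge\sigma a-\zeta s\qquad(0\le a\le s).\tag{12}$$

Cover $Z$ by $\mathcal N(Z,\delta^a)$ discs of radius $\delta^a$. Among the intersections of $Z$ with these discs, let $Z'$ have the largest covering number at scale $\delta^s$. Then $\dim_sZ\le\dim_aZ+\dim_sZ'$.

The diameter of $Z'$ is $\delta^{b+o(1)}$ for some $b\in[a,\infty]$. If $b\ge s$, then $\dim_sZ'=0$. Otherwise choose $e,e'\in Z'$ at distance at least half the diameter. By Step 1, $s-b$ is balanced and $(Z'-e)/(e'-e)\subset\mathcal T_{s-b}$. Rescaling gives $\dim_sZ'\le\sigma(s-b)$. In both cases $\dim_sZ'\le\sigma(s-a)$, and (12) follows.

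**Step 3: the quotient set has no gap.** Put $R=3+|\tau|$, $s'=(1-2\eta)s$ and

$$\mathcal Q=\Big\{\frac{e_1-e_2}{e_3-e_4}:\ e_1,\dots,e_4\in Z,\ |e_3-e_4|\ge\delta^{\eta s}\Big\}\cap\{z:|z|\le R\}.$$

By (12), $\dim_{\eta s}Z>0$, so $0\in\mathcal Q$. By Step 1, every sequence chosen from $\mathcal Q$ belongs to $\mathcal T_{s-b}$ for some $b\in[0,\eta s]$ with $s-b$ balanced. We claim that

$$\operatorname{dist}\Big(\frac{z+\omega}2,\ \mathcal Q\Big)\le\delta^{s'}\qquad\text{for all }z\in\mathcal Q,\ \omega\in\{0,1,\tau,1+\tau\}.\tag{13}$$

Suppose not, and let $t=(z+\omega)/2$ be a sequence violating (13). Let $b$ be the exponent associated with $z$. Then $|t|\le R-1$ and $t\in\mathcal T_{s-b}$, so that $Z+tZ\subset\mathcal T_{s-b}$.

Take a maximal $\delta^{s-b}$-separated subset $Z_1$ of $Z$ and a maximal $\delta^{\eta s}$-separated subset $Z_2$ of $Z$. The points $e+te'$, with $(e,e')\in Z_1\times Z_2$, are $\delta^{s-b}$-separated. This is clear for two pairs with the same $e'$. If $e_1'\ne e_2'$ and $|e_1+te_1'-e_2-te_2'|<\delta^{s-b}$, then

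$$\Big|t-\frac{e_1-e_2}{e_2'-e_1'}\Big|<\delta^{s-b-\eta s}\le\delta^{s'}.$$

The quotient has modulus at most $R$, so it lies in $\mathcal Q$, contrary to the choice of $t$.

Applying (12) twice now gives

$$\dim_{s-b}(Z+tZ)\ge\sigma(s-b)+\sigma\eta s-2\zeta s>\sigma(s-b).$$

Since $s-b$ is balanced, this contradicts the definition of $\sigma$. Hence (13) holds.

**Step 4: the quotient set is dense.** Let $\Pi=\{a+a'\tau:a,a'\in[0,1]\}$ and $d=\sup_{\theta\in\Pi}\operatorname{dist}(\theta,\mathcal Q)$. Every point of $\Pi$ has the form $(\theta+\omega)/2$ with $\theta\in\Pi$ and $\omega\in\{0,1,\tau,1+\tau\}$. By (13), $d\le d/2+\delta^{s'}$, so $d\le2\delta^{s'}$.

Now $\mathcal Q\subset\mathcal T_{s'}$, and $\mathcal T_{s'}$ contains every sequence of size $O(\delta^{s'})$. Hence $\mathcal T_{s'}$ contains every constant in $\Pi$. Since $\tau$ is not real, $\Pi$ generates $\mathbb C$ additively, so $\mathcal T_{s'}$ contains all complex constants. Lemma 6(4) gives

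$$\varphi(s')=(1-2\eta)s>us=\varphi(s).$$

This is impossible, because $s'<s$ and $\varphi$ is nondecreasing. Therefore $\sigma=0$. ∎
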